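\documentclass[aps,prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tmax}{T_{\rm max}}
\newcommand{\Mmin}{M_{\rm min}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{The cross-correlation search for periodic gravitational waves
from binaries with the fewest templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cross-correlation searches for periodic gravitational waves use all
pairs of data segments closer in time than some maximum lag. We show
that for a neutron star in a binary this choice is polynomially
suboptimal, and we determine the best possible trade-off between
sensitivity and number of templates. If the signal stays coherent for
$n$ orbits, it is better to correlate data taken at nearly the same
orbital phase in different orbits. At equal sensitivity, this reduces
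the number of templates by a factor of up to order $n^2$ for a circular
orbit of known period, and $n^3$ if the period is also searched over. For
a known period we prove that no bank of quadratic statistics, with any
pairs and any weights, does better by more than a constant factor. For
an unknown period we prove the same up to one logarithm, in a stated
range of parameters. In particular, for a stable signal, a loss of
$K^{1/4}$ in amplitude sensitivity relative to matched filtering saves a
factor of order $K^3$ in templates for a known period and $K^4$ for an
unknown one. The usual choice saves only a factor of order $K$ as long
as its coherence time exceeds an orbit.
\end{abstract}

\maketitle

\section{Introduction}

Accreting neutron stars in binary systems, and Sco~X-1 above all, may
radiate periodic gravitational waves (GWs) strong enough to balance the
accretion torque \cite{Bildsten}. The frequency is unknown and the orbit
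is known only approximately, so matched filtering of a long observation
needs too many templates. The searches used instead mostly belong to two
families.
\begin{description}
\item[i.] \emph{Contiguous} searches combine data coherently when they
are close in time. Dhurandhar, Krishnan, Mukhopadhyay and Whelan
\cite{DKMW} gave a common framework for these. They found the optimal
weights for cross-correlating any set of $N_{\rm pairs}$ pairs of short
Fourier transforms (SFTs), showed that the detectable amplitude scales
as $h_0\propto N_{\rm pairs}^{-1/4}$, and proposed using all pairs
within a maximum lag. The metric for binaries \cite{Whelan}, resampling
\cite{Meadors} and better lattices \cite{Wagner} were added later. The
resampling version has now passed the torque-balance level for Sco~X-1
\cite{O4}, still with a contiguous set of pairs. Sums of
$\mathcal F$-statistics \cite{JKS} over consecutive segments
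\cite{Messenger,LeaciPrix,BinaryWeave} and sliding windows
\cite{Pletsch} are also of this type.
\item[ii.] \emph{Sideband} searches integrate coherently over many
orbits and then add the power in the orbital sidebands
\cite{Ransom,MessengerWoan}. They need almost no orbital templates, but
the large number of sidebands costs sensitivity. Sammut et al.\
\cite{Sammut} recovered part of it by first demodulating with an
approximate orbit. This is the closest precursor of the statistic used
here.
\end{description}

The sensitivity formula of \cite{DKMW} says how many pairs are needed.
It does not say which pairs need the fewest templates, and the trade-off
between cost and sensitivity was left there as an open problem. Later
optimizations \cite{PrixShaltev,LeaciPrix} tune the segment length, the
amount of data and the mismatch within the contiguous family.

Here we optimize over all quadratic statistics, for a circular binary at
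a known sky position. There are three results. The first is a bank built
from \emph{resonant} pairs, whose lags are close to multiples of the
orbital period. It is polynomially smaller than any contiguous bank of
the same sensitivity. The second is a further polynomial saving when the
period is unknown, obtained by using only data taken near an orbital
node. The third is a lower bound showing that these banks have the best
possible scaling. To our knowledge the template counts, the node
construction and the lower bound are new.

Sec.~\ref{sec:notation} fixes the model and states the result precisely.
Sec.~\ref{sec:stat} defines the statistic, Sec.~\ref{sec:sens} gives its
sensitivity, and Sec.~\ref{sec:sideband} compares it with the sideband
statistic. We count templates in Sec.~\ref{sec:res}, prove the lower
bound in Sec.~\ref{sec:lower}, and discuss limitations in
Sec.~\ref{sec:disc}. Two estimates needed for the lower bound are proved
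in the appendices.

\section{Notation and statement of the result}
\label{sec:notation}

\subsection{The waveform}

After barycentering, whitening and heterodyning, the data in a frequency
band are
\begin{equation}
 z(t)=h\,s_\lambda(t)+\xi(t),\qquad
 s_\lambda(t)=g(t)e^{i\Phi_\lambda(t)},\qquad 0\le t\le T .
\end{equation}
Here $z$, $g$ and $\xi$ have one complex component per detector. We write
$(x|y)=\int_0^T x^\dagger y\,dt$. The noise is white: $(x|\xi)$ is a
circular complex Gaussian of variance $(x|x)$. In each detector
$hg=e^{i\Phi_0}(F_+A_+-iF_\times A_\times)/\sqrt{2S_n}$ in the notation of
\cite{DKMW}, and we normalize $(g|g)=1$. Thus $h\propto h_0$, and $2h^2$
is the squared optimal signal-to-noise ratio.

We use the standard phase for a circular orbit \cite{Whelan,Sammut},
\begin{equation}\label{eq:phase}
 \Phi_\lambda(t)=\omega t-a\sin(\Omega t-\chi),\qquad
 \lambda=(\omega,a,\chi,\Omega).
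\end{equation}
Here $\omega=2\pi f_0$, $\chi=\Omega T_{\rm asc}$, and $a=\omega a_{\rm p}$,
where $a_{\rm p}$ is the projected semi-major axis in seconds. We also
write $\vv=a(\cos\chi,\sin\chi)$. In the search region $\Lambda$, $\omega$
ranges over an interval of length $2\pi B$, $\chi$ over an interval of
length $\Delta\chi\le2\pi$, and
\begin{equation}
 A/2\le a\le A,\qquad
 \Omega_0\le\Omega\le\Omega_0+\Delta\Omega,\qquad \Delta\Omega\le\Omega_0 .
\end{equation}
Let $P=2\pi/\Omega_0$, and let $N=T/P$ be the number of orbits observed.

Unless stated otherwise we take $g$ to be known up to a constant phase,
as in the optimal weights of \cite{DKMW}, with $\abs{g}^2=1/T$. We point
out below where these assumptions can be dropped. The letters $C$ and
$c$ denote positive absolute constants, which may change from line to
line.

\subsection{Quadratic statistics and template banks}

A general cross-correlation statistic is $\rho=(z|Wz)$ minus its mean in
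noise, where $W(t,t')$ is a Hermitian kernel with
$0<\norm W^2=\iint\abs{W}^2dt\,dt'<\infty$. Its variance in noise is
$\norm W^2$, and its mean in the presence of a signal is $h^2F_W(\lambda)$,
where
\begin{equation}
 F_W(\lambda)=(s_\lambda|Ws_\lambda).
\end{equation}
We call each such $W$ a \emph{template}. It \emph{covers} $\lambda$ at
level $K$ if
\begin{equation}\label{eq:cover}
 F_W(\lambda)\ge K^{-1/2}\norm W .
\end{equation}
The matched filter has $K=1$. The optimal weights of \cite{DKMW} are
$W=s_\lambda(t)s_\lambda^\dagger(t')$ on the chosen pairs and zero
elsewhere. If a fraction $1/K$ of all pairs is chosen, then
$F_W=\norm W^2=1/K$ and \eqref{eq:cover} is an equality. The law
$h_0\propto N_{\rm pairs}^{-1/4}$ is therefore $h_0\propto K^{1/4}$.

Let $\Tmax$, with $P\le\Tmax\le T$, be the longest lag over which the
phase model is trusted. We require $W(t,t')=0$ for $\abs{t-t'}>\Tmax$,
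but we do not require all shorter lags to be used. Define
\begin{equation}
 n=\frac{\Tmax}{P},\qquad b=\frac{T}{\Tmax},\qquad J=\frac Kb=\frac{nK}{N}.
\end{equation}
Roughly, $1/J$ is the fraction of the allowed pairs needed to reach level
$K$. Let $\Mmin$ be the least number of allowed templates which together
cover $\Lambda$ at level $K$.

\subsection{The least number of templates}

Set
\begin{equation}\label{eq:M}
 M_0=\frac{BT}{K}\Bigl(1+\frac AJ\Bigr)\Bigl(1+\frac{A\Delta\chi}{J}\Bigr),
 \qquad
 M_1=M_0\Bigl(1+\frac{AT\Delta\Omega}{J}\Bigr).
\end{equation}
We shall prove the following statements. The lower bounds hold for
$J\ge1$. The upper bounds hold for $J\ge8$ and $BP\ge A+J$; the last
condition says essentially that the band is wider than the orbital
Doppler shift.
\begin{description}
\item[i.] If the period is known ($\Delta\Omega=0$), then
\begin{equation}\label{eq:main0}
 cM_0\le\Mmin\le CM_0 .
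\end{equation}
\item[ii.] If the period is unknown, then
\begin{align}
 \Mmin&\le CM_1 &&\text{if}\quad J\le\max\{b,(bA^2)^{1/3}\},\label{eq:main1}\\
 \Mmin&\ge \frac{cM_1}{\ln 2J} &&\text{if}\quad
 J\le c\min\Bigl\{N,\frac{\Omega_0}{\Delta\Omega},\frac{A}{\ln 2J}\Bigr\}.
 \label{eq:main2}
\end{align}
\end{description}

A contiguous search at level $K$ uses lags of order $T/K$. The lower
bounds then apply to it with $\Tmax$ of order $\max(P,T/K)$, that is,
with $J$ of order $\max(K/N,1)$. Allowing resonant pairs over $n$ orbits
increases $J$ by the factor $\min(n,J)$. Each orbital direction which
remains resolved in \eqref{eq:M} saves this factor.

There are two simple consequences when all the searched directions are
resolved. We omit the logarithm in stating them. First, compared with a
contiguous search whose lags are shorter than an orbit, the detectable
amplitude at a fixed number of templates falls as $n^{-1/6}$ for a known
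period and as $n^{-3/16}$ for an unknown one. Second, let $\Tmax=T$ and
$K\le N$, and let $M_{\rm coh}$ be the value of \eqref{eq:M} at $K=J=1$.
The numbers of templates then scale as
\begin{equation}\label{eq:summary}
 \frac{M_{\rm coh}}{K}\ \ \text{(contiguous)},\qquad
 \frac{M_{\rm coh}}{K^3}\ \ \text{(optimal, known period)},\qquad
 \frac{M_{\rm coh}}{K^4}\ \ \text{(optimal, unknown period)}.
\end{equation}

\section{The cross-correlation statistic for resonant pairs}
\label{sec:stat}

An error in $a$ or $\chi$ produces a phase error which repeats every
orbit. However large it is, it cancels between two SFTs separated by a
whole number of orbits. Such pairs increase $N_{\rm pairs}$ without
refining the orbital grid.

To use this, fix trial parameters $\hat\lambda$, an integer $j\ge1$ and a
fraction $0<L\le1$. Let $\theta(t)$ be $\hat\Omega t-\hat\chi$ reduced to
$[-\pi,\pi)$. Divide $[0,T]$ into $\lceil b\rceil$ blocks of length at most
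$\Tmax$, and divide $[-\pi L,\pi L)$ into $j$ equal arcs. A \emph{segment}
$\sigma$ is the set of times in one block for which $\theta(t)$ lies in
one arc. It is a train of short intervals, one per orbit. Let $e_\sigma$
be $s_{\hat\lambda}$ restricted to $\sigma$ and normalized to unit length.
Our statistic is
\begin{equation}\label{eq:rho}
 \rho=\sum_\sigma\Bigl(\abs{(e_\sigma|z)}^2-1\Bigr).
\end{equation}
Expanding the squares gives a sum over pairs whose lags are within
$2\pi L/(j\hat\Omega)$ of a multiple of the trial period.

The $e_\sigma$ are orthonormal, so $W$ is a projection and $\norm W^2$ is
the number $K_0$ of segments containing data. Let
$\psi=\Phi_\lambda-\Phi_{\hat\lambda}$ and $p_\sigma=\int_\sigma\abs g^2dt$.
Then
\begin{equation}\label{eq:Fseg}
 K_0\le 2bj,\qquad
 F_W(\lambda)=\sum_\sigma\frac1{p_\sigma}\int_\sigma\!\int_\sigma
 \abs{g(t)}^2\abs{g(t')}^2\cos[\psi(t)-\psi(t')]\,dt\,dt' .
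\end{equation}
Suppose that, for any two times $t,t'$ in the same segment,
\begin{equation}\label{eq:crit}
 \abs{\psi(t)-\psi(t')}\le\pi/3\pmod{2\pi}.
\end{equation}
It follows that $F_W\ge\frac12\sum_\sigma p_\sigma$. For $L=1$ this gives
$F_W\ge1/2$, for any $g$. For $L<1$, the complete trial orbits make up at
least half of $[0,T]$, so $F_W\ge L/4$.

The trial frequencies will be
\begin{equation}\label{eq:grid}
 \hat\omega=\hat\Omega\,(k_0q+l/n'),\qquad q\in\mathbb Z,\quad l=0,\dots,n'-1,
\end{equation}
for positive integers $k_0$ and $n'$. Given any real $\omega_*$ and $k_*$,
we can choose first $l$ and then $q$ so that
\begin{equation}\label{eq:split}
 \omega_*-\hat\omega=k\hat\Omega+\nu,\qquad k\in\mathbb Z,\quad
 \abs{k-k_*}\le k_0/2,\quad 0\le\nu<\hat\Omega/n' .
\end{equation}
For $k_0>1$ the grid has gaps. They are harmless because a frequency
error $k\hat\Omega$ also cancels over whole orbits. The region covered by
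one template is therefore disconnected, which a local metric does not
detect.

\section{Statistics and sensitivity}
\label{sec:sens}

The variable $2(\rho+K_0)$ has exactly a $\chi^2$ distribution with $2K_0$
degrees of freedom and non-centrality $2h^2F_W$. For $L=1$ this is the
distribution of an ordinary semi-coherent statistic with $K_0$
consecutive segments and the same mismatch. The sensitivities per
template are thus identical, whatever the antenna patterns, noise levels
and gaps. If the polarization is unknown, $g$ lies in the span of two
known functions and we project on both in each segment. Then $\rho$ is a
sum of $\mathcal F$-statistics, $K_0$ at most doubles, and $F_W$ does not
decrease.

By the $\chi^2$ tail bound of \cite{LaurentMassart}, the threshold
$\sqrt{2K_0\ell}+\ell$ has false alarm probability at most $e^{-\ell}$.
With a signal present the variance is $K_0+2h^2F_W$. For $\ell\ge1$,
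Chebyshev's inequality gives a detection probability of at least $\gamma$
once $h^2F_W\ge C_\gamma(\sqrt{K_0\ell}+\ell)$. Under \eqref{eq:cover} and
\eqref{eq:crit}, it is therefore enough that
\begin{equation}\label{eq:suff}
 h^2\ge C_\gamma\bigl(\sqrt{K\ell}+4\ell/L\bigr).
\end{equation}
Our banks have $1/L\le\sqrt K$, so $h_0\propto K^{1/4}$ at fixed $\ell$.
Taking $\ell=\ln(M/\alpha)$ bounds the false alarm probability of a whole
bank of $M$ templates by $\alpha$.

Conversely, a condition of the form \eqref{eq:cover} is necessary for any
$W$, without a Gaussian approximation. Suppose the test
$\rho>\rho_{\rm th}$ has false alarm probability $\alpha$ and detection
probability $\gamma>(1+\alpha)/2$. Write
$\rho=\rho_0+2h\,{\rm Re}(Ws_\lambda|\xi)+\mu$, where $\mu=h^2F_W$ and $\rho_0$
is the value in pure noise. Under $\xi\to-\xi$ the first term is even and
the second is odd. Hence
$\gamma\le\frac12+\frac12\Pr(\rho_0+\mu>\rho_{\rm th})$, and so
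\[
 \Pr(\rho_{\rm th}-\mu<\rho_0\le\rho_{\rm th})\ge2\gamma-1-\alpha .
\]
Diagonalizing $W$ shows that $\rho_0$ is a linear combination of
independent centered exponential variables. Its density is therefore
log-concave, and a log-concave density is bounded by the inverse of its
standard deviation \cite{LovaszVempala}. We obtain
\begin{equation}
 h^2F_W(\lambda)/\norm W\ge2\gamma-1-\alpha .
\end{equation}
A template which detects a signal of amplitude $h$ thus covers it at
level $K=h^4/(2\gamma-1-\alpha)^2$.

\section{The relation with the sideband statistic}
\label{sec:sideband}

Suppose one demodulates a block with a trial orbit and adds the power in
$j$ adjacent sidebands. The kernel is then proportional to
\begin{equation}
 s_{\hat\lambda}(t)s^\dagger_{\hat\lambda}(t')\,
 \frac{\sin[j\hat\Omega(t-t')/2]}{\sin[\hat\Omega(t-t')/2]}
 \qquad(j\ \text{odd}).
\end{equation}
It is concentrated within about $P/j$ of the multiples of the period. For
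$L=1$, \eqref{eq:rho} is thus a time-domain counterpart of the
approximately demodulated sideband statistic, and the idea of keeping
coherence across orbits after an incomplete demodulation is due to
Sammut et al.\ \cite{Sammut}. In that work the number of sidebands is set
by the prior errors on the orbit. This corresponds to the end of
\eqref{eq:M} at which a single orbital template suffices. At the other
end, $j=1$, each block is matched filtered, as in
\cite{LeaciPrix,Suvorova}. In what follows $j$ is free, both the orbit and
the thinned frequency grid \eqref{eq:grid} are searched over, and $L<1$ is
allowed.

\section{Parameter space resolution}
\label{sec:res}

Put $\epsilon=1/100$, $J'=j/L^2$ and $\delta=\Omega-\hat\Omega$. Choose uniform
grids in the ranges of $a$, $\chi$ and $\Omega$ so that every signal has a
grid point with
\begin{equation}\label{eq:tol}
 \abs{a-\hat a}\le\frac{\epsilon J'}{L},\qquad
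 A\abs{\chi-\hat\chi}\le\frac{\epsilon J'}2,\qquad
 AT\abs\delta\le\frac{\epsilon J'}2\min\Bigl(1,\frac bj\Bigr).
\end{equation}
In \eqref{eq:grid} take $k_0=2\lfloor\epsilon J'L\rfloor+1$ and
$n'=\lceil\hat\Omega\Tmax/\epsilon\rceil$, so that $\nu\Tmax\le\epsilon$.

The true orbital phase is $\theta+\varepsilon$ modulo $2\pi$, where
$\varepsilon(t)=\delta\cdot t-(\chi-\hat\chi)$. Hence
\begin{equation}
 \psi=(\omega-\hat\omega)t-G(\theta,\varepsilon),\qquad
 G=a\sin(\theta+\varepsilon)-\hat a\sin\theta .
\end{equation}
By \eqref{eq:tol}, $A\abs\varepsilon\le\epsilon J'$. Within a segment $t$ varies
by at most $\Tmax$, $\theta$ by at most $2\pi L/j=2\pi/(J'L)$, and
$A\varepsilon$ by at most $AT\abs\delta/b\le\epsilon/(2L^2)$.

\subsection{Using the whole orbit}

Let $L=1$, so that $J'=j$. Apply \eqref{eq:split} with $\omega_*=\omega$ and
$k_*=0$. Then $\abs k\le\epsilon j$, and modulo $2\pi$ we have
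$\psi=\nu t+k\theta-G+\text{const}$. Moreover
\[
 \abs{\partial_\theta G}\le\abs{a-\hat a}+A\abs\varepsilon\le2\epsilon j,\qquad
 \abs{\partial_\varepsilon G}\le A .
\]
So $\psi$ varies within a segment by at most
$\epsilon(1+2\pi+4\pi+\frac12)<\pi/3$, and \eqref{eq:crit} holds. With
$j=\lfloor J/8\rfloor$ we have $K_0\le K/4$ and $F_W\ge1/2$, which gives
\eqref{eq:cover}.

The number of trial frequencies is at most
$n'(2+BP/k_0)\le CnBP/J=CBT/K$. Multiplying by the sizes of the grids
\eqref{eq:tol} gives
\begin{equation}\label{eq:count1}
 \Mmin\le CM_0\Bigl(1+\frac{AT\Delta\Omega}{\min(J,b)}\Bigr).
\end{equation}
This holds for every $g$. It proves the upper bound in \eqref{eq:main0},
and it proves \eqref{eq:main1} whenever $J\le3200\lceil b\rceil$.

For a known period, the argument used only the periodicity of the orbital
phase. If $a\sin(\theta+\varepsilon)$ is replaced by any $2\pi$-periodic
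function, a template suffices whenever the $\theta$-derivatives of the two
functions differ by at most $2\epsilon j$. For a Keplerian orbit with
eccentricity $e\le e_{\max}<1$, this derivative is $a$ times a smooth
function of $\theta$, $\chi$, $e$ and the argument of periapsis. Hence
$(BT/K)(1+A/J)^4$ templates suffice, up to a factor depending on
$e_{\max}$.

The smaller bank is also cheap to evaluate. For each trial orbit,
demodulate the data and sample them with a step dividing the trial period
$\hat P$. Within a segment write $t=t_\sigma+r\hat P+u$ with $r$ an integer.
Up to a constant phase,
\begin{equation}
 e^{-i\hat\omega t}=e^{-2\pi ilr/n'}\;e^{-i\hat\Omega lu/n'}\;e^{-i\hat\Omega k_0qu}.
\end{equation}
All the $(e_\sigma|z)$ follow from a fast Fourier transform over $r$, a
multiplication, and a fast (chirp) transform over $u$. There are $O(BT)$
inputs and $O(K_0BT/K)=O(BT)$ outputs, so the cost per trial orbit is
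$O(BT\log BT)$. This is the same order as for the resampling method of
\cite{Meadors}, so the saving in orbital templates is also a saving in
operations.

\subsection{Using a neighborhood of the node}

For $J\gg b$, the last factor of \eqref{eq:count1} no longer decreases with
$J$. The reason is that a period error makes the orbital phase drift
within a block. Near the node $\theta=0$, however, the orbital delay is
linear in $\theta$ up to third order, and the drift only mimics a
frequency shift. We can exploit this by discarding the rest of the orbit.

Let $J>3200\lceil b\rceil$ and $J^3\le bA^2$. Choose
\begin{equation}
 j=100\lceil b\rceil,\qquad J'=J/32,\qquad L=(j/J')^{1/2}<1 .
\end{equation}
Then $J'^3\le jA^2$, that is $J'\le AL$, and so
$\abs\varepsilon\le\epsilon L$. Also $\epsilon J'L\ge1$, and so
$k_0\le3\epsilon J'L$.

With $S(x)=\sin x-x$, write
\begin{equation}
 G=(a-\hat a)\theta+a\varepsilon+G_1,\qquad
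 G_1=aS(\theta+\varepsilon)-\hat aS(\theta).
\end{equation}
Apply \eqref{eq:split} with $\omega_*=\omega-a\delta$ and $k_*=a-\hat a$.
Modulo $2\pi$,
\begin{equation}
 \psi=\nu t+(k-k_*)\theta-G_1+\text{const}.
\end{equation}
We have $\abs{S'(x)}\le x^2/2$ and $\abs{S''(x)}\le\abs x$, while
$\abs\theta\le\pi L$ and $\abs{\theta+\varepsilon}\le2\pi L$. Therefore
\begin{equation}
 \abs{\partial_\theta G_1}\le\tfrac12\pi^2L^2\abs{a-\hat a}+2\pi LA\abs\varepsilon
 \le(\tfrac12\pi^2+2\pi)\epsilon J'L,\qquad
 \abs{\partial_\varepsilon G_1}\le2\pi^2L^2A .
\end{equation}
The variation of $\psi$ within a segment is at most
\begin{equation}
 \epsilon\,(1+3\pi+\pi^3+4\pi^2+\pi^2)<0.91<\pi/3 .
\end{equation}
Thus $F_W\ge L/4$. Since $K_0\le2bj=KL^2/16$, \eqref{eq:cover} holds.

The frequency grid must now extend beyond the band by at most
$C(A+J)\Omega_0\le CB$. It has at most $CnBP/(J'L)\le CBT/(KL)$ points. The
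extra factor $1/L$ is cancelled by the grid in $a$, which has at most
$1+CAL/J'\le CAL/J$ points. Since $j/b\le200$, the grids in $\chi$ and
$\Omega$ have at most $1+CA\Delta\chi/J$ and $1+CAT\Delta\Omega/J$ points. The
product is at most $CM_1$, which completes the proof of \eqref{eq:main1}.

\subsection{The mismatch, and an estimate for Sco~X-1}

The constants above were chosen to keep the proofs short. Realistic ones
follow from expanding \eqref{eq:Fseg} to second order, which gives
$F_W\approx1-m$, with $m$ the variance of $\psi$ in a segment averaged over
segments. This subsection is an estimate and is not used elsewhere.

Take $L=1$, a known period, integer $n$ and $b$, and $j\ge3$. In a segment,
\[
 \psi=\nu rP+(k\Omega+\nu)u-\abs{\vv-\hat\vv}\sin(\theta-\theta_0)+\text{const},
\]
where $r$ and $u$ are independent and uniform. The cross term between $u$
and the sinusoid vanishes on averaging over the arcs, and we find
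\begin{equation}\label{eq:metric}
 m=\frac{(n^2-1)P^2\nu^2}{12}+\frac{(2\pi k+\nu P)^2}{12j^2}
 +\frac12\Bigl[1-\frac{\sin^2(\pi/j)}{(\pi/j)^2}\Bigr]\abs{\vv-\hat\vv}^2 .
\end{equation}
The orbital term does not depend on $n$, whereas $K_0=Nj/n$.

For Sco~X-1, $P=18.9$~hr. Compare consecutive segments of $4.7$~hr
($n=1$, $j=4$) with resonant segments spanning $9.4$ days ($n=12$,
$j=48$). Both have $K_0=4N$, and hence the same sensitivity per template.
The coefficients of $\abs{\vv-\hat\vv}^2$ are $0.0947$ and
$7.14\times10^{-4}$, so the density of orbital templates falls by a factor
of 133. With $k_0=13$ there are $j/k_0\approx3.7$ times as many trial
frequencies, and $\abs k\le6$ adds a mismatch of $0.05$. Keeping the total
maximum mismatch at $0.25$ costs another factor of $1.4$. The net saving
is a factor of about 25. The resulting spacing in $\vv$ is about 19. At
500~Hz the priors of \cite{O4} span about 5700 radially and 200 to 460
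tangentially, so both directions remain resolved.

\section{A lower bound on the number of templates}
\label{sec:lower}

We now bound the volume that one arbitrary template can cover. Replacing
$W$ by the scalar kernel $Tg^\dagger(t)W(t,t')g(t')$, and $s_\lambda$ by
$T^{-1/2}e^{i\Phi_\lambda}$, preserves $F_W$ and does not increase $\norm W$.
If we know only that $\abs g^2\le\kappa/T$, the norm grows by at most
$\kappa$, and everything below holds with $\kappa^2K$ in place of $K$. We
normalize $\norm W=1$ and use time units with $\Omega_0=1$, so that
$T=2\pi N$.

\subsection{Known period}

Let $V$ be a point, a line or the whole plane of $\vv$. Let $d=0,1,2$ be
its dimension and put $p=2d+2$. Appendix~\ref{app:moment} shows that, for
each fixed $\Omega\in[1,2]$ and each kernel with lags at most $2\Tmax$,
\begin{equation}\label{eq:moment}
 \int_{\mathbb R}d\omega\int_Vd\vv\,\abs{F_W}^p\le
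 C\frac{n^d}{N^{d+1}}\norm W^p .
\end{equation}
For $d=0$ the integral over $V$ means evaluation at that point.

On the covered set, $\abs{F_W}^p\ge K^{-(d+1)}$. Its volume in
$\mathbb R\times V$ is therefore at most
\begin{equation}\label{eq:vol}
 CK^{d+1}\frac{n^d}{N^{d+1}}=C\frac KNJ^d .
\end{equation}
Take $V$ to be a point of the search region, a radial line through it,
and the plane. The corresponding slices of $\Lambda$ have volumes
$2\pi B$, $\pi BA$ and $\frac34\pi BA^2\Delta\chi$. Each slice must be
covered, so
\begin{equation}\label{eq:low0}
 \Mmin\ge c\,\frac{BT}K\max\Bigl\{1,\frac AJ,\frac{A^2\Delta\chi}{J^2}\Bigr\}
 \ge cM_0 .
\end{equation}
The last step uses $\Delta\chi\le2\pi$. This proves \eqref{eq:main0}.

\subsection{Unknown period}

The extra ingredient is that signals with sufficiently different periods
are nearly orthogonal. Let $D(u)=\max(0,1-\abs u/(2\Tmax))$. For two
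signals with $\psi=\Phi_\lambda-\Phi_{\lambda'}$, define
\begin{equation}\label{eq:H}
 H(\lambda,\lambda')=\frac1{T^2}\iint D(t-t')e^{i[\psi(t)-\psi(t')]}dt\,dt'
 =\frac1{2\Tmax T^2}\int_{\mathbb R}dx\,\Bigl|\int_{I_x}e^{i\psi}dt\Bigr|^2,
\end{equation}
where $I_x=[x,x+2\Tmax]\cap[0,T]$. Appendix~\ref{app:overlap} shows that,
under the conditions in \eqref{eq:main2}, there is an absolute constant
$C_1$ such that for $\lambda,\lambda'\in\Lambda$,
\begin{equation}\label{eq:far}
 H(\lambda,\lambda')\le\frac1{4K}\qquad\text{if}\quad
 \abs{\Omega-\Omega'}\ge\delta_0=\frac{C_1J\ln2J}{AT}.
\end{equation}

Fix $V$ as before, and let $U$ be the set of $\lambda\in\Lambda$ with
$\vv\in V$ which are covered by $W$. Its volume $\abs U$ now includes the
$\Omega$ direction. Define
\begin{equation}
 R_U(t,t')=\int_Us_\lambda(t)s_\lambda^*(t')\,d\lambda,\qquad
 Q(U,U')=\iint D\,R_UR_{U'}^*\,dt\,dt'=\int_U\!\int_{U'}H\,d\lambda\,d\lambda' .
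\end{equation}
Integrating \eqref{eq:cover} over $U$ gives
$K^{-1/2}\abs U\le\iint WR_U^*$. Since $D\ge1/2$ on the support of $W$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:energy}
 \abs U^2/K\le2Q(U,U).
\end{equation}

Cut $U$ into consecutive slabs $U_m$ of width $\delta_0$ in $\Omega$. By
\eqref{eq:far}, the pairs of slabs with $\abs{m-m'}\ge2$ contribute at most
$\abs U^2/(2K)$ to the right side of \eqref{eq:energy}. For the other
pairs we use $2Q(U_m,U_{m'})\le Q_m+Q_{m'}$, where $Q_m=Q(U_m,U_m)$. Hence
\begin{equation}\label{eq:slabs}
 \abs U^2\le12K\sum_mQ_m .
\end{equation}

The kernel $W_m=DR_{U_m}$ has lags at most $2\Tmax$. It satisfies
$\norm{W_m}^2\le Q_m$ and $\int_{U_m}F_{W_m}d\lambda=Q_m$. Apply H\"older's
inequality to the last integral, and integrate \eqref{eq:moment} over the
width of the slab:
\begin{equation}
 Q_m\le\abs{U_m}^{1-1/p}\Bigl(\frac{C\delta_0n^d}{N^{d+1}}\Bigr)^{1/p}Q_m^{1/2}.
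\end{equation}
Solve for $Q_m$ and insert the result in \eqref{eq:slabs}. Because
$2-2/p\ge1$, we have $\sum_m\abs{U_m}^{2-2/p}\le\abs U^{2-2/p}$, and we
obtain
\begin{equation}
 \abs U\le C\delta_0\frac KNJ^d .
\end{equation}
This is \eqref{eq:vol} multiplied by $\delta_0$, while the volumes to be
covered are multiplied by $\Delta\Omega$. So
$\Mmin\ge cM_0\Delta\Omega/\delta_0$. The bound \eqref{eq:low0} still holds,
by restriction to a single period. Together they prove \eqref{eq:main2}.

\section{Discussion}
\label{sec:disc}

The sensitivity of a cross-correlation search is set by the number of
pairs, but its cost depends strongly on which pairs they are. For a
circular binary we have found the following.
\begin{description}
\item[i.] When the signal is coherent over many orbits, a thin set of
resonant pairs needs polynomially fewer templates than the same number of
contiguous pairs. The distribution of the statistic is unchanged, and so
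is the order of the cost per trial orbit.
\item[ii.] For a known period this choice is optimal among all quadratic
statistics up to a constant. No change of taper, weights or lattice can
improve the exponents in \eqref{eq:M}.
\item[iii.] For an unknown period and $J\gg b$, restricting to data near a
node saves a further factor of up to $J/b$. The result is optimal up to
$\ln2J$ wherever \eqref{eq:main1} and \eqref{eq:main2} both apply.
\end{description}

The gain requires $\Tmax$ to be well above $P$, and spin wandering may not
allow this. For Sco~X-1, estimates from the X-ray variability permit
coherence over 5 to 80 days \cite{Mukherjee}, or $n\approx6$ to 100. Other
models of accreting stars permit only about a day \cite{Melatos}, and
then there is no gain. Our analysis assumes Gaussian noise and has not
been tested on simulated or real data. The node construction establishes
an exponent, but its constants are large and it pays the term $\ell/L$ in
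\eqref{eq:suff}. We expect the whole-orbit version to be the one useful
in practice.

The lower bounds concern fixed banks in which each signal is detected by
some single quadratic template. They are not bounds on the running time
of adaptive methods such as pruning \cite{Kumar}, or of hidden Markov
tracking \cite{Suvorova}; either could take \eqref{eq:rho} as its input.
The best constants, the logarithm in \eqref{eq:main2}, the unknown-period
problem outside the stated ranges, and a lower bound for eccentric orbits
remain open.

\appendix

\section{The moment inequality}
\label{app:moment}

We prove \eqref{eq:moment}. For $d=2$ it is a periodic variant of
Strichartz's estimate for the wave equation \cite{Strichartz}. We use two
standard inequalities. The first is the one-dimensional Sobolev
inequality \cite{BCD}: for $2\le p<\infty$, the Fourier transform
$\tilde\phi$ of $\phi$ satisfies
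\begin{equation}\label{eq:sob}
 \norm{\tilde\phi}_{L^p(\mathbb R)}^2\le C_p\int\abs u^{1-2/p}\abs{\phi(u)}^2du .
\end{equation}
The second is the Stein--Tomas theorem for the circle \cite{Tomas,Stein}:
with $\mathbf e(\theta)=(\cos\theta,\sin\theta)$,
\begin{equation}\label{eq:ST}
 \Bigl\|\int_0^{2\pi}w(\theta)e^{i\vv\cdot\mathbf e(\theta)}d\theta\Bigr\|_{L^p(V)}
 \le C\norm w_{L^2}
\end{equation}
for $V=\mathbb R^2$ and $p=6$.

Eq.~\eqref{eq:ST} also holds in our other two cases. For a point it is the
Cauchy--Schwarz inequality. For a line ($p=4$), absorb the offset of the
line into the phase of $w$ and rotate, so that the exponent is
$ix\cos\theta$ with $x\in\mathbb R$. On each quadrant substitute
$u=1-\abs{\cos\theta}$. Up to a phase, the integral becomes the Fourier
transform of $\phi=w/\abs{\sin\theta}$. Since $\sin^2\theta=u(2-u)\ge u$, we
have $\int u^{1/2}\abs\phi^2du\le\int\abs w^2d\theta$, and \eqref{eq:sob}
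applies.

Now rescale time so that $\Omega=1$, which changes $N$ and $n$ by at most a
factor of 2. Put $t=\bar t+u/2$, $t'=\bar t-u/2$ and $r(u)=2\sin(u/2)$. By
\eqref{eq:phase},
$\Phi_\lambda(t)-\Phi_\lambda(t')=\omega u-r(u)\,\vv\cdot\mathbf e(\bar t)$.
Therefore
\begin{equation}
 F_W=\frac1T\int e^{-i\omega u}\phi(u,\vv)\,du,\qquad
 \phi(u,\vv)=\int_0^{2\pi}w(u,\theta)e^{ir(u)\vv\cdot\mathbf e(\theta)}d\theta,
\end{equation}
where $w(u,\theta)$ is the sum of $W$ over all $\bar t\equiv\theta$ modulo
$2\pi$. This sum has at most $N+1$ terms, so $\norm w^2\le2N\norm W^2$.
Rescaling \eqref{eq:ST} gives
\begin{equation}\label{eq:A4}
 \abs{r(u)}^{2d/p}\norm{\phi(u,\cdot)}^2_{L^p(V)}\le C\norm{w(u,\cdot)}^2_{L^2}.
\end{equation}

Fix $\vv$, and let $\phi_m$ be the restriction of $\phi$ to
$\abs{u-2\pi m}\le\pi$. At most $Cn$ of these are non-zero. On the $m$th
interval $\abs{r(u)}\ge(2/\pi)\abs{u-2\pi m}$, and $1-2/p=2d/p$. So
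\eqref{eq:sob} gives
\begin{equation}\label{eq:A5}
 \sum_m\norm{\tilde\phi_m}_p^2\le C\int\abs{r(u)}^{2d/p}\abs{\phi(u,\vv)}^2du .
\end{equation}

Expand $\tilde\phi^{\,d+1}=\sum\tilde\phi_{m_0}\cdots\tilde\phi_{m_d}$ and
group the terms by $k=m_0+\dots+m_d$. Each group has at most $Cn^d$ terms.
It is the transform of a function supported within $(d+1)\pi$ of $2\pi k$,
and almost every point lies in at most three of these supports. By the
Plancherel theorem and the Cauchy--Schwarz and H\"older inequalities,
\begin{equation}\label{eq:A6}
 \norm{\tilde\phi}_p^p=\norm{\tilde\phi^{\,d+1}}_2^2
 \le Cn^d\sum_{m_0,\dots,m_d}\norm{\tilde\phi_{m_0}\cdots\tilde\phi_{m_d}}_2^2
 \le Cn^d\Bigl(\sum_m\norm{\tilde\phi_m}_p^2\Bigr)^{p/2}.
\end{equation}
Insert \eqref{eq:A5}, integrate over $V$, and use Minkowski's inequality in
$L^{p/2}(V)$ followed by \eqref{eq:A4}:
\begin{equation}
 \int d\omega\int_Vd\vv\,\abs{F_W}^p
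 \le\frac{Cn^d}{T^p}\Bigl(\int\abs r^{2d/p}\norm{\phi(u,\cdot)}_{L^p(V)}^2du\Bigr)^{p/2}
 \le\frac{Cn^d}{T^p}\bigl(N\norm W^2\bigr)^{p/2}.
\end{equation}
Since $T=2\pi N$ and $p/2=d+1$, this is \eqref{eq:moment}.

\section{The overlap of signals with different periods}
\label{app:overlap}

We prove \eqref{eq:far}. Rescale time so that the two orbital frequencies
are $1$ and $\Omega'=1+\delta$, with $0<\delta\le1$. The product $\delta T$ is
unchanged. With $\beta=\omega-\omega'$,
\begin{equation}
 \psi(t)=\beta t-a\sin(t-\chi)+a'\sin(\Omega't-\chi'),\qquad A/2\le a,a'\le A .
\end{equation}
Cover $[0,T]$ by $\lceil T\rceil$ consecutive unit intervals
$\mathcal I_i$, and set
\begin{equation}
 Y_i=\min_{t\in\mathcal I_i}\max\bigl\{1,\abs{\psi'},\abs{\psi''}^{1/2},
 \abs{\psi'''}^{1/3}\bigr\}.
\end{equation}
We first bound $H$ in terms of the $Y_i$, and then show that few of them
are small.

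Any function $f=\psi^{(k)}-\text{const}$ with $k\ge1$ obeys
$f^{(5)}=-(1+\Omega'^2)f'''-\Omega'^2f'$. Suppose it has five zeros in an
interval of length $1/3$. By Rolle's theorem,
$\sup\abs{f'''}\le\frac19\sup\abs{f^{(5)}}$ and
$\sup\abs{f'}\le\frac1{81}\sup\abs{f^{(5)}}$ on that interval. Since
$\frac59+\frac4{81}<1$, this forces $f\equiv0$, which is impossible for
$\delta>0$.

Cutting $\mathcal I_i$ at the solutions of $\psi''=0$ and of
$\psi^{(k)}=\pm Y_i^k$ for $k=1,2,3$ therefore leaves a bounded number of
pieces. If $Y_i>1$, then on each piece $\psi'$ is monotone and
$\abs{\psi^{(k)}}\ge Y_i^k$ throughout, for some $k\le3$. Van der Corput's
lemma \cite{Stein} states that under these conditions
$\abs{\int e^{i\psi}dt}\le C/Y_i$ on any subinterval. For $Y_i=1$ this bound
is trivial.

Each $I_x$ in \eqref{eq:H} meets at most $C\Tmax$ unit intervals, and each
unit interval meets $I_x$ for a set of $x$ of length at most $C\Tmax$. The
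Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:B3}
 H\le\frac{C\Tmax}{T^2}\sum_iY_i^{-2}\le\frac Cb\,\langle Y_i^{-2}\rangle_i ,
\end{equation}
where the brackets denote the average over $i$.

Now put $y=A\delta$ and
$Z(t)=ae^{i(t-\chi)}-a'\Omega'^2e^{i(\Omega't-\chi')}$. Differentiating
$\psi$, we find
\begin{equation}
 \psi'=\beta-{\rm Re}\,Z+O(y),\qquad \psi''={\rm Im}\,Z,\qquad
 \psi'''={\rm Re}\,Z+O(y).
\end{equation}
Consider
\begin{equation}
 E(t)=\abs Z^2-\beta^2=({\rm Im}\,Z)^2+({\rm Re}\,Z-\beta)({\rm Re}\,Z+\beta).
\end{equation}
If $Y_i\le Y$, then at some point of $\mathcal I_i$ we have
$\abs{{\rm Im}\,Z}\le Y^2$, $\abs{{\rm Re}\,Z-\beta}\le Y+Cy$ and
$\abs{{\rm Re}\,Z+\beta}\le3Y^3+Cy$. At that point, since $Y\ge1$,
\begin{equation}\label{eq:B6}
 \abs E\le C(Y+y)(Y^3+y)\le C(Y^2+yY)^2 .
\end{equation}

On the other hand, $E$ is a constant plus a sinusoid of angular frequency
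$\delta$ and amplitude $2aa'\Omega'^2\ge A^2/2$. The inverse cosine is
H\"older continuous with exponent $1/2$. So in each period of $E$, the
set where \eqref{eq:B6} holds consists of at most three intervals, of total
length at most $C(Y^2+yY)/(A\delta)$. There are at most $C(1+\delta T)$
periods. The fraction $\mathcal P(Y)$ of indices with $Y_i\le Y$ thus
satisfies
\begin{equation}
 \mathcal P(Y)\le C\Bigl(\frac{Y^2}{X}+\zeta Y\Bigr),\qquad
 \zeta=\delta+\frac1T,\qquad X=\frac y\zeta\ge\frac12\min(A,A\delta T).
\end{equation}
For $X\ge2$, use this bound for $Y\le\sqrt X$ and $\mathcal P\le1$ beyond:
\begin{equation}
 \langle Y_i^{-2}\rangle_i=\int_1^\infty\frac{2\mathcal P(Y)}{Y^3}\,dY
 \le C\Bigl(\frac{\ln X}{X}+\zeta\Bigr).
\end{equation}

Suppose the constant in the conditions of \eqref{eq:main2} satisfies
$c\le1/C_1$. Those conditions and the hypothesis of \eqref{eq:far} then
give $X\ge\frac12C_1J\ln2J$ and $\zeta\le2c/J$. By choosing first $C_1$
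large and then $c$ small, we make the right side of \eqref{eq:B3} at most
$1/(4bJ)=1/(4K)$ for all $J\ge1$. This proves \eqref{eq:far}.

\end{document}
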